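\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Xb}{\overline{\mathrm{X}}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_c}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Cohomology of Deligne-Lusztig varieties for short regular elements: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

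\begin{abstract}
We give a short proof of Dudas's description of the principal series and the cuspidal
characters in the cohomology of the Deligne-Lusztig varieties of good $d$-regular elements
in types $F_4$, $E_6$, $E_7$, $E_8$, for $d=8,9,14,24$. One argument covers the four types,
and it needs no computer.
\end{abstract}

\section*{Introduction}

Let $G=\G^F$ be a split finite reductive group with Weyl group $W$. In connection with the
abelian defect conjecture, Brou\'e and Michel \cite{BMi} attached to the principal
$\Phi_d$-block of $G$ the variety $\X(w)$ of a \emph{good $d$-regular element} $w\in W$.
The lift of such an element to the braid monoid satisfies $\mathbf w^d=\mathbf w_0^2$.
The alternating sum of the cohomology of $\X(w)$ is known, together with the action of $F$.
The difficulty is to exclude cancellations in this sum and to find the degree of each
character. Lusztig did this for Coxeter elements \cite{Lu}, and further cases were settled
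in \cite{DMR} and \cite{DM}. We shall reprove the main theorem of \cite{Du}.

\begin{thm2}[Dudas]
Let $w$ be a good $d$-regular element, where the type of $G$ and the integer $d$ are
\[(F_4,8),\qquad (E_6,9),\qquad (E_7,14)\qquad\text{or}\qquad (E_8,24).\]
A principal series character or a cuspidal character occurs in
$\Hc^\bullet(\X(w),\overline{\mathbb Q}_\ell)$ if and only if it is a unipotent character of
the principal $\Phi_d$-block. It then occurs once, with the degree and the eigenvalue of $F$
listed in Theorem~\ref{main}.
\end{thm2}

The proof in \cite{Du} cuts quotients of $\X(w)$ into pieces, using \cite{Du2} and computer
calculations. It starts from the known cohomology in types $B_2$ and $D_4$, and climbs from
$E_6$ to $E_8$. The cuspidal part is obtained by computing the cohomology of several
compactifications in each type. Recently Eteve \cite{Et} has proved, for arbitrary $d$, that
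the cohomology groups are pairwise disjoint. His proof goes through the categorical trace of the
free monodromic Hecke category, and his statement does not specify the degrees. We use neither
of these works.

\smallskip

We shall show that, for the characters in question, \emph{the weight of Frobenius determines
the degree}. The theorem can then be read off the alternating sum. Only three properties of $w$
enter this step: its length exceeds the rank by $2$, it has no eigenvalue $1$, and it is not
conjugate to a Coxeter element. There are two ingredients.
\begin{itemize}
\item Proposition~\ref{compare} compares the positions of a character in two varieties.
Comparison with the Coxeter variety settles the cuspidal characters. Comparison with $\X(1)$
leaves at most two degrees for a principal series character of given weight.
\item Proposition~\ref{top} removes one of these two degrees, by intersecting boundary divisors
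with projective lines.
\end{itemize}
The first is a variation on the classical proof of the orthogonality relations \cite{DL},
\cite{Lu2}, with strata in the style of Deodhar \cite{Deo}. Its use for cuspidal characters
corresponds to the use of \cite[Proposition 3.3.21]{DMR} in \cite{Du}. The second appears to be
new. The closest results we know are the vanishing theorems for $\H^1$ of Orlik
\cite[Proposition 7.6]{Or} in type $A$ and of Barinaga \cite{Ba} for words of length one more
than the rank.

\section{Methods for locating a character}

Let $\G$ be a connected reductive group with a split Frobenius $F$ over $\mathbb F_q$, and let
$G=\G^F$. We assume that the Weyl group $(W,S)$ is irreducible, of rank $n$. Cohomology has
coefficients in $\overline{\mathbb Q}_\ell$. The dual of an irreducible character $\rho$ is
written $\rho^*$. Only unipotent characters occur in the varieties $\X(w)$, so
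\emph{principal series} will mean the constituents of the permutation module on the rational
points $\cB^F$ of the flag variety $\cB$.

\subsection{Compactifications and weights}

For a word $\bs=(s_1,\dots,s_l)$ in $S$, let $\Xb(\bs)$ be the variety of sequences
$(B_0,\dots,B_l)$ in $\cB$ such that $B_l=F(B_0)$ and each pair $(B_{i-1},B_i)$ has relative
position $1$ or $s_i$. Let $\X(\bs)$ be the open subset where $B_{i-1}\neq B_i$ for all $i$.
It is $\X(w)$ when $\bs$ is a reduced word for $w$. A subset $J\subset\{1,\dots,l\}$ defines a
subword $\bs_J$, a closed subvariety $\Xb_J=\Xb(\bs_J)$ and a stratum $\X_J=\X(\bs_J)$ of
$\Xb(\bs)$. We need three standard facts.
\begin{itemize}
\item[\textbf{(F1)}] Each $\Xb_J$ is smooth and projective of pure dimension $|J|$, and those
with $|J|=l-1$ form a divisor with normal crossings \cite[9.11]{DL}, \cite[\S2.3]{DMR}.
\item[\textbf{(F2)}] If the letters of $\bs$ lie in $I\subset S$, then $\Hc^i(\X(\bs))$ is
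Harish-Chandra induced from the same cohomology group for the Levi subgroup $L_I$, compatibly
with $F$ \cite[Proposition 2.3.8]{DMR}.
\item[\textbf{(F3)}] $\Hc^i(\X(\bs))=0$ for $i<l$ \cite[Corollary 3.3.22]{DMR}.
\end{itemize}
In (F3) the case of reduced words implies the general one by induction. Indeed, after braid
moves a non-reduced word has two equal consecutive letters. Its variety is then the union of an
$\mathbb A^1$-bundle and a $\mathbb G_m$-bundle over varieties of words of lengths $l-2$ and
$l-1$.

\smallskip

For a variety $Y$ over $\mathbb F_q$, let $\H^{i,j}(Y)$ be the part of $\Hc^i(Y)$ of weight $j$,
on which the eigenvalues of $F$ have absolute value $q^{j/2}$. By (F1) and \cite{De}, the group
$\H^j(\Xb_J)$ is pure of weight $j$. The spectral sequence of the boundary divisor therefore
identifies $\H^{i,j}(\X(\bs))$ with the cohomology, at the term $|J|=l-i+j$, of the complex
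\begin{equation}\label{complex}
\H^j(\Xb(\bs))\longrightarrow\bigoplus_{|J|=l-1}\H^j(\Xb_J)\longrightarrow
\bigoplus_{|J|=l-2}\H^j(\Xb_J)\longrightarrow\cdots
\end{equation}
whose differentials are signed sums of restriction maps. If $\rho$ is a constituent of
$\H^{i,j}(\X(\bs))$, we say that $\rho$ occurs in $\X(\bs)$ with \emph{excess}
\[e=2i-j-l.\]
In that case \eqref{complex} gives $0\le j\le i$ and $j\le 2(l-i+j)$. Together with (F3), this
shows that $0\le e\le l$.

\subsection{Comparing two varieties}

\begin{prop}\label{compare}
Assume that $\rho$ occurs in $\X(\bs)$ with excess $e$, and that $\rho^*$ occurs in $\X(\bs')$
with excess $e'$. Then one can delete at most $e+e'$ letters in total from $\bs$ and $\bs'$ so
that the two remaining words have conjugate products in $W$.
\end{prop}

\begin{proof}
For a $G$-variety $Y$ over $\mathbb F_q$ put $m(Y)=\inf\{2i-j\mid \H^{i,j}(Y)^G\neq0\}$.
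If $Y'\to Y$ is an equivariant $\mathbb A^1$-bundle or $\mathbb G_m$-torsor, then
\begin{equation}\label{bundle}
m(Y')=m(Y)+2.
\end{equation}
This is clear for $\mathbb A^1$. For $\mathbb G_m$, take invariants in the Gysin sequence
\[\H^{i-3,j-2}(Y)\longrightarrow\H^{i-1,j}(Y)\longrightarrow\H^{i,j}(Y')
\longrightarrow\H^{i-2,j-2}(Y).\]
If $2i-j<m(Y)+2$, the second and fourth terms vanish. If $2i-j=m(Y)+2$, the first term vanishes,
and the second is non-zero for some such $(i,j)$. This proves \eqref{bundle}. It follows that
passing to a torsor under a split connected solvable group $\mathbf H$ adds $2\dim\mathbf H$
to $m$.

Let $Z=\X(\bs)\times\X(\bs')$, and let $l,l'$ be the lengths of the two words. By the K\"unneth
formula, $m(Z)\le l+l'+e+e'$. We view a point of $Z$ as a walk in $\cB\times\cB$,
\[(B'_0,B_0),\ (B'_0,B_1),\ \dots,\ (B'_0,B_l),\ (B'_1,B_l),\ \dots,\ (B'_{l'},B_l),\]
whose last pair is the image under $F$ of the first. The relative positions of these pairs form
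a sequence $x=(x_0,\dots,x_{l+l'})$ in $W$, with $x_{l+l'}=x_0$. Fixing $x$ stratifies $Z$, so
some stratum $Z_x$ satisfies $m(Z_x)\le l+l'+e+e'$.

Each step of $x$ is either constant or a multiplication by the corresponding letter, on the
right for $\bs$ and on the left for $\bs'$. Let $b$ be the number of constant steps. Delete the
$b$ corresponding letters, and let $v,v'$ be the products of the remaining words. Then
$x_0=v'^{-1}x_0v$, so $v$ and $v'$ are conjugate. It remains to prove that
$m(Z_x)=l+l'+b$.

Fix an $F$-stable pair of flags $o$ in relative position $x_0$. Its stabiliser $\mathbf H$ is
split, connected and solvable. Let $V$ be the variety of walks of the above shape which start at
$o$ and have positions $x$, with no condition involving $F$. We let $G$ act trivially on $V$. At
each step the new flag lies on a projective line through the old one and differs from it, and
exactly one point of this line gives the shorter of the two possible positions. The choices thus
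form an affine line, a point, or a projective line minus two points, according as the length of
the position goes up, goes down, or is constant. So $V$ is a tower of $\mathbb A^1$-bundles and
$\mathbb G_m$-torsors. The length goes up as often as it goes down, and \eqref{bundle} gives
\[m(V)=(l+l'-b)+2b=l+l'+b.\]
Finally, write $\varepsilon(\gamma)$ for the last pair of a walk $\gamma\in V$, and set
\[\widetilde Z=\{(g,\gamma)\in\G\times V\mid g^{-1}F(g)\cdot o=\varepsilon(\gamma)\}.\]
The map $(g,\gamma)\mapsto g\gamma$ makes $\widetilde Z$ a $G$-equivariant $\mathbf H$-torsor
over $Z_x$. By Lang's theorem,
$G\backslash\widetilde Z\simeq\{(h,\gamma)\in\G\times V\mid h\cdot o=\varepsilon(\gamma)\}$,
which is an $\mathbf H$-torsor over $V$. Since $m(\widetilde Z)=m(G\backslash\widetilde Z)$, we
get $m(Z_x)=m(V)$.
\end{proof}

\subsection{Principal series characters}

The classes of largest possible excess, $e=l$, are those of the groups $\H^{l+k,2k}$ with
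$0\le k\le l$. One repeated letter is enough to kill all these groups except the two extreme
ones.

\begin{prop}\label{top}
Assume that every element of $S$ is a letter of $\bs$ and that $l>n$. Then
$\H^{l+k,2k}(\X(\bs))=0$ for $0<k<l$.
\end{prop}

\begin{proof}
For $j=2k$ the complex \eqref{complex} stops at the term $|J|=k$. By Poincar\'e duality, the dual
of $\H^{l+k,2k}(\X(\bs))$ is therefore the kernel of the signed Gysin map
\[\bigoplus_{|J|=k}\H^0(\Xb_J)\longrightarrow\bigoplus_{|K|=k+1}\H^2(\Xb_K),\]
where we ignore Tate twists. Let $(f_J)$ be in this kernel. We must show that it is zero.

Each $f_J$ is a locally constant function on $\Xb_J$. It is determined by its restriction to
$\Xb_\emptyset=\cB^F$, since $\Hc^0(\X_{J'})=0$ for $J'\ne\emptyset$ by (F3). Call the fibres of
$\cB\to\G/\mathbf P_s$ the \emph{$s$-lines}, and call the set of $q+1$ rational points of an
$F$-stable $s$-line an \emph{$s$-panel}. The map $B_0$ identifies the curve $\Xb_{\{i\}}$ with the
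union of the $F$-stable $s_i$-lines. Hence
\begin{equation}\label{panels}
f_J\text{ is constant on each $s_i$-panel whenever }i\in J.
\end{equation}

\emph{Step 1: linear equations.} Fix $K$ with $|K|=k+1$, and put $D_j=\Xb_{K\smallsetminus\{j\}}$
for $j\in K$. With suitable signs, the functions $g_j=\pm f_{K\smallsetminus\{j\}}$ satisfy
$\sum_j g_j[D_j]=0$ in $\H^2(\Xb_K)$. Here $g_j[D_j]$ is the sum of the classes of the components
of $D_j$, weighted by the values of $g_j$.

We evaluate this relation on a component $C$ of $\Xb_{\{i\}}$, for $i\in K$. The divisor $D_i$
meets $C$ transversally, in an $s_i$-panel. For $j\ne i$, the curve $C$ lies in the smooth
divisor $D_j$. This divisor is defined by $B_{j-1}=B_j$, so its normal bundle is the pull-back by
$B_j$ of the relative tangent bundle of $\cB\to\G/\mathbf P_{s_j}$. On an $s_i$-line, the latter
has degree the Cartan integer $a_{ij}=\langle\alpha_{s_j},\alpha_{s_i}^\vee\rangle$. Along $C$ we
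have $B_j=B_0$ if $j<i$, and $B_j=F(B_0)$ if $j>i$. So the normal bundle has degree $a_{ij}$ or
$qa_{ij}$ on $C$, respectively. For all $B\in\cB^F$ and $i\in K$ we obtain
\begin{equation}\label{linear}
\sum_{B'}g_i(B')+\sum_{j\in K,\ j<i}a_{ij}\,g_j(B)+q\sum_{j\in K,\ j>i}a_{ij}\,g_j(B)=0,
\end{equation}
where $B'$ runs over the $s_i$-panel of $B$.

\smallskip

\emph{Step 2: propagation in $K$.} Make $\{1,\dots,l\}$ into a graph by joining $i\ne j$ when
$a_{ij}\neq0$. Say that $i\in K$ is \emph{flat} if $g_i$ is constant on each $s_i$-panel. We claim
that if $i$ is flat, then $g_j=0$ for every $j$ in the connected component $K'$ of $i$ in $K$.

Indeed, the first sum in \eqref{linear} is then $(q+1)g_i(B)$. If $j\in K$ is joined to $i$, this
equation expresses $g_j$ as a linear combination of the $g_h$ with $h\neq j$. These are constant
on each $s_j$-panel by \eqref{panels}, so $j$ is flat. Thus all the elements of $K'$ are flat.
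For fixed $B$, the equations \eqref{linear} indexed by $K'$ now form a square homogeneous system
in the numbers $g_j(B)$, $j\in K'$. Its matrix has integer entries and is unitriangular modulo
$q$. Its determinant is therefore non-zero, and the claim follows.

\smallskip

\emph{Step 3: varying $K$.} Let $\mathcal Z$ be the set of subsets $J$ of size $k$ with $f_J=0$.
As $l>n$, there are $i\neq j$ with $s_i=s_j$. As $0<k<l$, some $K$ of size $k+1$ contains both.
Then $i$ is flat by \eqref{panels}, so $K\smallsetminus\{i\}\in\mathcal Z$ and $\mathcal Z$ is not
empty.

Now let $i,j$ be any two joined vertices, and let $J\in\mathcal Z$ contain $j$ but not $i$. For
$K=J\cup\{i\}$ we have $g_i=0$, so $i$ is flat and $K\smallsetminus\{j\}\in\mathcal Z$. Hence
$\mathcal Z$ is stable under the transposition $(i\ j)$. The graph is connected, because the
Dynkin diagram is connected and every letter occurs. These transpositions therefore generate the
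symmetric group, and $\mathcal Z$ contains every subset of size $k$.
\end{proof}

\begin{cor}\label{principal}
Let $w\in W$ have length $l=n+2$ and no eigenvalue $1$ in the reflection representation. If a
principal series character occurs in $\H^{i,j}(\X(w))$, then
\[i=l\ \text{ if }j=0,\qquad i=2l\ \text{ if }j=2l,\qquad
i=n+1+\lceil j/2\rceil\ \text{ otherwise}.\]
\end{cor}

\begin{proof}
The first two cases follow from $\max(l,j)\le i\le 2l$ and $e\le l$. Assume $0<j<2l$. The dual
character occurs with excess $0$ in the variety $\cB^F$ of the empty word. By
Proposition~\ref{compare}, deleting at most $e$ letters from a reduced word for $w$ gives the
product $1$. So $w$ is a product of at most $e$ reflections. Since $w$ fixes no non-zero vector,
we have $e\geq n$, and for the same reason the word involves all of $S$. Proposition~\ref{top}
excludes $e=l$. Hence $2i-j-l\in\{n,n+1\}$.
\end{proof}

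\subsection{Cuspidal characters}

We call \emph{Coxeter variety} the variety of a word in which each element of $S$ occurs exactly
once.

\begin{prop}\label{cuspidal}
Let $w\in W$ have length $n+2$ and not be conjugate to a Coxeter element. Let $\rho$ be a cuspidal
character occurring in $\X(w)$ with excess $e$. Then $e\in\{1,2\}$ if $\rho^*$ occurs in a Coxeter
variety, and $e\in\{0,1\}$ otherwise.
\end{prop}

\begin{proof}
First let $\bs$ be any word of length $l$, and let a cuspidal character $\rho$ occur in
$\H^{i,j}(\X(\bs))$, with excess $e$. By \eqref{complex} it occurs in some $\H^j(\Xb_J)$ with
$|J|=l-i+j$. By Poincar\'e duality, $\rho^*$ occurs in $\H^{2|J|-j}(\Xb_J)=\H^{l-e}(\Xb_J)$, hence
in $\Hc^{l-e}(\X_{J'})$ for some $J'\subset J$. By (F2) the word $\bs_{J'}$ involves all of $S$,
and (F3) gives
\[l-e\ \geq\ |J'|\ \geq\ n.\]
Thus $e\le l-n$, and equality forces $\X_{J'}$ to be a Coxeter variety.

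For $w$, this shows that $e\le2$, and that $e=2$ is possible only if $\rho^*$ occurs in a Coxeter
variety. For $l=n$, it shows that a cuspidal character can occur in a Coxeter variety only with
excess $0$. So if $\rho^*$ occurs there and $e=0$, Proposition~\ref{compare} makes $w$ conjugate
to a Coxeter element, contrary to the hypothesis.
\end{proof}

For a fixed weight $j$, the parity of $e=2i-j-l$ is fixed. So here too the weight determines the
degree.

\section{The four exceptional cases}

From now on $G$, $d$ and $w$ are as in the theorem of the introduction. The number $N$ of positive
roots is $24$, $36$, $63$ or $120$, so $w$ has length $l=2N/d=n+2$. A primitive $d$th root of unity
is an eigenvalue of $w$, and $\det w=(-1)^l$. The characteristic polynomial of $w$ is therefore
$\Phi_8$, $\Phi_9$, $\Phi_2\Phi_{14}$ or $\Phi_{24}$, and $1$ is not an eigenvalue. Moreover
$w^d=1$, while Coxeter elements have order $12$, $12$, $18$ or $30$. Hence
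Corollary~\ref{principal} and Proposition~\ref{cuspidal} apply to $w$.

\subsection{The alternating sum}

Let $R_w=\sum(-1)^i\Hc^i(\X(w))$. For a unipotent character $\rho$, let $a_\rho$ and $A_\rho$ be
the valuation and the degree of its generic degree, and let $\lambda_\rho$ be the root of unity
attached to it by Lusztig (we fix $q^{1/2}$). We use the trace formula for roots of
$\mathbf w_0^2$ (see \cite{BMi}, and \cite{DM2} for a more general version): for $g\in G$ and
$m\ge1$,
\begin{equation}\label{trace}
\sum_i(-1)^i\,\mathrm{Tr}\big(gF^m,\Hc^i(\X(w))\big)
=\sum_\rho\langle R_w,\rho\rangle\,\mu_\rho^m\,\rho(g),
\qquad \mu_\rho=\lambda_\rho\,q^{(2N-a_\rho-A_\rho)/d}.
\end{equation}
It comes from the Lefschetz formula, which expresses the left side through the character values
of the Hecke algebra at $T_w$, and from the fact that $T_w^d$ is central.

By \cite{BMM}, the constituents of $R_w$ are the unipotent characters of the principal
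$\Phi_d$-block, and here each has multiplicity $\pm1$. We take their list and their degrees from
\cite{BMM} and \cite[\S13.9]{Ca}. Those in the principal series are $\St$, $\Id$ and the following
characters $\rho_2,\dots,\rho_n$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccccc}
 & $\rho_2$ & $\rho_3$ & $\rho_4$ & $\rho_5$ & $\rho_6$ & $\rho_7$ & $\rho_8$\\ \hline
$F_4$ & $\phi_{9,10}$ & $\phi_{16,5}$ & $\phi_{9,2}$\\
$E_6$ & $\phi_{20,20}$ & $\phi_{64,13}$ & $\phi_{90,8}$ & $\phi_{64,4}$ & $\phi_{20,2}$\\
$E_7$ & $\phi_{27,37}$ & $\phi_{105,26}$ & $\phi_{189,17}$ & $\phi_{189,10}$ & $\phi_{105,5}$
      & $\phi_{27,2}$\\
$E_8$ & $\phi_{35,74}$ & $\phi_{160,55}$ & $\phi_{350,38}$ & $\phi_{448,25}$ & $\phi_{350,14}$
      & $\phi_{160,7}$ & $\phi_{35,2}$
\end{tabular}
\end{center}
For all of these $\lambda_\rho=1$. The value of $a_\rho+A_\rho$ is $2N$ for $\St$, $0$ for $\Id$
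and $2N-kd$ for $\rho_k$. So $\mu_\rho$ is $1$, $q^l$ and $q^k$, respectively.

The cuspidal constituents have $a_\rho+A_\rho=N$, so that $\mu_\rho=\lambda_\rho q^{l/2}$. They are
labelled by $\lambda_\rho$; we write $\ii$ and $\theta$ for primitive $4$th and $3$rd roots of
unity. By \cite[Table 7.3]{Lu}, the characters $F_4[\pm\ii]$, $E_6[\theta^{\pm1}]$, $E_7[\pm\ii]$
and $E_8[-\theta^{\pm1}]$ occur in the Coxeter varieties. The remaining cuspidal constituents,
$F_4[-1]$ and $E_8[\pm\ii]$, do not. Both lists are stable under $\rho\mapsto\rho^*$.

\subsection{Cohomology of \texorpdfstring{$\X(w)$}{X(w)}}

Let $\rho$ be any principal series or cuspidal character, and let
$\mu\in\overline{\mathbb Q}_\ell^{\,\times}$. Write $c_i$ for the multiplicity of $\rho$ in the
generalised $\mu$-eigenspace of $F$ on $\Hc^i(\X(w))$. The sequences $(\mu^m)_{m\geq1}$ for
distinct $\mu$ are linearly independent, so \eqref{trace} gives
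\[\sum_i(-1)^ic_i=\begin{cases}\langle R_w,\rho\rangle&\text{if }\mu=\mu_\rho,\\
0&\text{otherwise.}\end{cases}\]
By Corollary~\ref{principal} and Proposition~\ref{cuspidal}, at most one $c_i$ is non-zero. Hence
$\rho$ occurs in the cohomology if and only if it is a constituent of $R_w$. It then occurs once,
with eigenvalue $\mu_\rho$.

For the principal series, Corollary~\ref{principal} gives the degree. A cuspidal constituent has
weight $l$, so its excess $2(i-l)$ is even. By Proposition~\ref{cuspidal}, its degree is $l+1$ if
its dual occurs in a Coxeter variety, and $l$ otherwise. This proves the theorem of the
introduction in the following form, where $\mu\rho$ stands for one copy of $\rho$ on which $F$ acts
by $\mu$.

\begin{thm}\label{main}
Let $w$ be a good $d$-regular element, for $(F_4,8)$, $(E_6,9)$, $(E_7,14)$ or $(E_8,24)$, and let
$n$ be the rank. The principal series part of $\Hc^i(\X(w))$ is
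\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$i$ & $n+2$ & $n+3$ & $n+4$ & $\cdots$ & $2n+1$ & $2n+4$\\ \hline
 & $\St$ & $q^2\rho_2$ & $q^3\rho_3$ & $\cdots$ & $q^n\rho_n$ & $q^{n+2}\,\Id$\\ \hline
\end{tabular}
\end{center}
and its cuspidal part is
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}\hline
 & $i=n+2$ & $i=n+3$\\ \hline
$F_4$ & $-q^3F_4[-1]$ & $\ii q^3F_4[\ii],\quad -\ii q^3F_4[-\ii]$\\
$E_6$ & $0$ & $\theta q^4E_6[\theta],\quad \theta^2q^4E_6[\theta^2]$\\
$E_7$ & $0$ & $\ii q^{9/2}E_7[\ii],\quad -\ii q^{9/2}E_7[-\ii]$\\
$E_8$ & $\ii q^5E_8[\ii],\quad -\ii q^5E_8[-\ii]$
      & $-\theta q^5E_8[-\theta],\quad -\theta^2q^5E_8[-\theta^2]$\\ \hline
\end{tabular}
\end{center}
Both parts vanish in all other degrees.
\end{thm}

\begin{rmk}
The other Harish-Chandra series are not part of the theorem, and \cite{Du} treats some of them
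under a non-cancellation assumption. Our bounds also apply to them. Let $\rho$ lie above a cuspidal
unipotent character of $L_I$, of type $B_2$, $D_4$, $E_6$ or $E_7$, and occur in $\X(w)$ with
excess $e$. The first paragraph of the proof of Proposition~\ref{cuspidal} gives $e\le l-|I|$,
since $\bs_{J'}$ must involve at least $|I|$ letters. Every cuspidal unipotent character of $L_I$
occurs in the Coxeter variety of $L_I$ \cite{Lu}, necessarily with excess $0$. So (F2) and
Proposition~\ref{compare} show that $w$ is the product of at most $e$ reflections and a conjugate
of an element of $W_I$, whence $e\geq n-|I|$. For each weight this leaves at most two consecutive
degrees. We do not exclude a cancellation between them. If one adds the disjointness theorem of
\cite{Et}, only the constituents of $R_w$ occur, and the sign of $\langle R_w,\rho\rangle$ selects
the degree.
\end{rmk}

\end{document}
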